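\documentclass[onecolumn,11pt,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\out{{\rm out}}
\def\cM{{\cal M}}
\def\cMb{\overline{\cal M}}

\begin{document}

\title{Exact three-flavor solution for collective oscillations in a diluting neutrino gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collective oscillations of three neutrino flavors are commonly treated by
combining two-flavor solutions, an approximation based on the hierarchy of the
mass splittings. We solve the nonlinear single-angle problem without this
approximation when the neutrino potential falls as $1/r$. The spectra may have
any number of crossings, and the mixing angles, mass splittings and degree of
adiabaticity are arbitrary. The final conversion probabilities follow from one
linear $3\times3$ differential equation. They are elementary functions when the
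evolution starts at infinite density and the two non-electron flavors have equal
spectra. In that case we prove that the factorization into an atmospheric and a
solar step is exact. For unequal spectra we show that it can fail completely,
however small the solar splitting is. The solution gives the number, positions
and widths of all spectral splits, including the low-energy split of
antineutrinos.
\end{abstract}

\maketitle

\section{Introduction}

The neutrino signal of a core collapse supernova (SN) depends on the flavor
conversions that occur inside the star. Close to the core, neutrinos refract off
one another \cite{pantaleone} and their evolution is nonlinear. As the gas
dilutes, it passes through synchronized and bipolar oscillations
\cite{duan,hannestad}. It emerges with its flavor spectra exchanged in energy
intervals whose edges are called spectral splits \cite{duan,rs}.

Dasgupta and Dighe \cite{dd} argued that the three-flavor problem approximately
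factorizes into two-flavor problems when
$\epsilon=\Delta m^2_\odot/\Delta m^2_{\rm atm}$ and $\theta_{13}$ are small.
Their treatment of bipolar oscillations and splits was qualitative. Adiabatic
three-flavor solutions followed, with split energies fixed by the two conserved
lepton numbers \cite{threeflavor}. Spectra with several crossings, however,
produce more splits than there are conservation laws \cite{ddrs}. For such
spectra Friedland found numerically that a tiny solar splitting changes the
outcome qualitatively \cite{friedland}, and Ref.~\cite{dmtt} interpreted this as
an atmospheric swap followed by a solar one. We know of no proof of the
factorization through the nonlinear regime, and of no formula for the positions
and widths of multiple splits. Recent phenomenology still models a swap as a
symmetric window around a crossing \cite{giarnetti}.

At constant density the equations are integrable for two and three flavors
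\cite{pehlivan}, which accounts for the known pendulum and soliton solutions
\cite{fiorillo}. The related pairing Hamiltonian stays integrable when its
coupling falls as $1/t$ \cite{tdint}. Its late-time state has been found for
evolution from the ground state, both in the quantum model and in mean field
\cite{li,zabalo,barik}. In neutrino language this is a two-flavor gas without
spectral crossings. The many-body Schr\"odinger equation of a three-component
pairing model with this coupling has also been solved very recently
\cite{kattel}; we have not compared its semiclassical limit with our formulas.

In this work we solve the three-flavor mean-field problem with a $1/r$ potential
for arbitrary neutrino and antineutrino spectra. This includes the crossed
spectra that cause bipolar instabilities and multiple swaps. We use the linear
system of Jimbo, Miwa, M\^ori and Sato \cite{jmms}, and a triangular
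factorization in the spirit of Deift and Zhou \cite{dz}. Connection formulas for
related isomonodromy equations appear in Ref.~\cite{xu}. The price of exactness
is the profile: we do not solve the $1/r^4$ case, and ordinary matter enters only
through effective mixing parameters.

The paper is organized as follows. In Sec.~\ref{formalism} we derive the
solution and determine when it factorizes. In Sec.~\ref{mechanisms} we examine
its limits and obtain the spectral splits. In Sec.~\ref{sn} we apply it to SN
spectra and discuss its range of validity. Sec.~\ref{concl} contains our
conclusions.

\section{Three-Flavor Formalism}
\label{formalism}

\subsection{Equations of motion}

We label modes by $\omega=\pm|\Delta m^2_{13}|/2E$, with negative values for
antineutrinos. The vacuum Hamiltonian is $\omega B$. The Hermitian matrix $B$ has
eigenvalues $b_\ell<b_m<b_h$, belonging to the light, middle and heavy states.
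Thus $(\ell,m,h)$ is $(1,2,3)$ for normal hierarchy and $(3,1,2)$ for inverted
hierarchy. The mixing matrix $U_{\alpha k}=\la\alpha|k\ra$ is arbitrary. As in
Refs.~\cite{rs,ddrs,dmtt}, there is no separate matter term, and $U$ may be read
as a matter-suppressed mixing matrix.

The collective potential is
\beq
\mu(r)=\kappa/r,\qquad r>r_0\ge0 .
\eeq
Every profile for which $1/\mu$ grows linearly has this form after a shift of
$r$. The choice $r_0=0$ corresponds to infinite initial density.

Neutrinos start in the flavors $\alpha=e,x,y$, with spectra $f_\alpha(\omega)$
that vanish for $|\omega|>\Omega$. The spectra may be integrable functions or
finite sums of delta functions. Let $g_\alpha={\rm sgn}(\omega)f_\alpha$, and let
$a=\kappa(g_e+g_x+g_y)\rho$, where $\rho$ is the density matrix of unit trace.
The single-angle equations \cite{dd} read
\beq
i\partial_r a(\omega,r)=[H(\omega,r),a(\omega,r)],\qquad
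H(z,r)=zB+\frac{A(r)}{r},\qquad A=\int d\omega\,a .
\label{eom}
\eeq
The initial value is $a_0=\kappa\,{\rm Diag}(g_e,g_x,g_y)$, and we write
$A_0=\int d\omega\,a_0$. The quantity $v=\int d\omega\,\|a\|$ is conserved.
Integrating Eq.~(\ref{eom}) over $\omega$ gives
\beq
i\partial_rA=[B,M],\qquad M=\int d\omega\,\omega\,a .
\label{Adot}
\eeq
Hence the lepton numbers $\delta_k=\la k|A|k\ra$ are conserved. We write
$\delta=\sum_k\delta_k|k\ra\la k|$.

The evolution matrix obeys $i\partial_rS(z,r)=H(z,r)S(z,r)$. It is entire in $z$,
unitary for real $z$, and gives $a=Sa_0S^\dagger$. For $r_0>0$ we set
$S(z,r_0)=1$. For $r_0=0$ we set $S=r^{-iA_0}R$, where
\beq
i\partial_rR=r^{iA_0}\left[zB+\frac{A-A_0}{r}\right]r^{-iA_0}R,\qquad R(z,0)=1 .
\label{R}
\eeq
Then $a\to a_0$ as $r\to0$, because $a_0$ commutes with $A_0$.

The problem with $r_0=0$ is well posed. By Eq.~(\ref{Adot}), $(A-A_0)/r$ is the
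average of $-i[B,M]$ over $(0,r)$. It is therefore bounded and Lipschitz in $R$,
so Picard iteration gives a unique global solution of Eqs.~(\ref{Adot}) and
(\ref{R}). For this solution the difference $d=\int d\omega\,Sa_0S^\dagger-A$
obeys $i\partial_rd=[A,d]/r$. Its norm is constant and vanishes at $r=0$, so
Eq.~(\ref{eom}) holds.

\subsection{A linear equation in the frequency}

The spectra will enter through their cumulative integrals
\beq
G_\alpha(\omega)=2\pi\kappa\int_\omega^\infty d\omega'\,g_\alpha(\omega') .
\label{G}
\eeq
For ${\rm Im}\,z>0$ we define, with $0<\arg(z-\omega)<\pi$,
\beq
F(z)=\exp\left[-i\int d\omega\,a_0(\omega)\ln(z-\omega)\right],\qquad
\Gamma(z,r)=\int d\omega\,\frac{a(\omega,r)}{z-\omega}.
\label{F}
\eeq
The matrix $F$ is analytic and flavor diagonal, with
$\|F^{\pm1}\|\le e^{\pi v}$. Its boundary values satisfy
$|F_{\alpha\alpha}(\omega)|^2=e^{G_\alpha(\omega)}$ almost everywhere.

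Let $C(z)$ be an invertible solution of
\beq
i\,\frac{dC}{dz}=r_0\,F^{-1}BF\,C .
\label{C}
\eeq
The coefficient is bounded, so $C^{\pm1}$ is locally Lipschitz up to the real
axis. For $r_0=0$ the matrix $C$ is constant. We claim that $Y=SFC$ satisfies
\beq
i\partial_rY=HY,\qquad i\partial_zY=LY,\qquad L\equiv rB+\Gamma .
\label{lax}
\eeq

The first equation is immediate. For the second, insert
$H(\omega)=H(z)-(z-\omega)B$ in Eq.~(\ref{eom}) to get
\beq
i\partial_rL=iB+[H(z),\Gamma]-[B,A]=iB+[H(z),L].
\eeq
The last step uses $[H,rB]=-[B,A]$, and this is where the $1/r$ profile is
needed. It follows that $\Xi=i\partial_zY-LY$ obeys $i\partial_r\Xi=H\Xi$, so
$S^{-1}\Xi$ is independent of $r$. For $r_0>0$ it vanishes at $r_0$ by
Eqs.~(\ref{F}) and (\ref{C}). For $r_0=0$ it vanishes as $r\to0$, since
Eq.~(\ref{R}) gives $S^{-1}\partial_zS\to0$ and
$S^{-1}LS\to\int d\omega\,a_0/(z-\omega)$. This proves Eq.~(\ref{lax}).

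To control large $z$, we differentiate at fixed $t=zr$. Equation (\ref{lax})
gives
\beq
i\,\frac{d}{dr}Y(t/r,r)=-\int d\omega\,
\frac{\omega\,a(\omega,r)}{t-r\omega}\;Y(t/r,r).
\eeq
If $|z|\ge2\Omega$, the norm of the coefficient integrates over $(r_0,r)$ to at
most $2v\Omega/|z|$. The limit $\Phi(t)=\lim_{r\to r_0}Y(t/r,r)$ therefore
exists, and
\beq
Y(z,r)=K(z,r)\,\Phi(zr),\qquad K^{\pm1}=1+O(1/z)\quad\mbox{uniformly in }r .
\label{K}
\eeq
By Eq.~(\ref{lax}),
\beq
i\,\frac{d\Phi}{dt}=\left[B+\int d\omega\,\frac{a_0(\omega)}{t-r_0\omega}\right]\Phi .
\label{Phi}
\eeq

We now use a classical theorem (Ref.~\cite{wasow}, Theorem 12.3). If the
coefficient of a linear system is analytic at infinity and has distinct
eigenvalues there, then every sector of opening less than $\pi$ carries a
fundamental solution asymptotic to the formal one. We can thus fix the
integration constant in $C$ by requiring
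\beq
\Phi(t)=[1+O(1/t)]\,e^{-itB}\,t^{-i\delta},\qquad t\to\infty,\quad
0\le\arg t\le\pi/2 .
\label{norm}
\eeq
For $r_0>0$ this is a condition on $\Phi(r_0z)=F(z)C(z)$. For $r_0=0$ we use
$R(t/r,r)=1+O(t+r)$ and $F(z)=z^{-iA_0}[1+O(1/z)]$ to find
\beq
i\,\frac{d\Phi}{dt}=\left(B+\frac{A_0}{t}\right)\Phi,\qquad
\Phi(t)=[1+O(t)]\,t^{-iA_0}\,C\quad(t\to0^+).
\label{msw}
\eeq
This describes a single neutrino in a fixed $1/r$ background. In that case $C$ is
unitary, and $|C_{\alpha k}|^2$ is the probability of $\nu_\alpha\to\nu_k$ in
this linear problem.

In either case $(FC)^\dagger FC$ is constant on each half-line $|\omega|>\Omega$,
where the generator of $FC$ is Hermitian. It equals $1$ for $\omega>\Omega$.

Finally, consider
\beq
N(z,r)=Y(z,r)\,e^{izrB}.
\eeq
At fixed $r$, the matrices $N^{\pm1}$ are bounded on bounded subsets of the upper
half-plane, and by Eq.~(\ref{lax}) they grow at most exponentially in $|z|$. They
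are bounded on the imaginary axis by Eqs.~(\ref{K}) and (\ref{norm}). On the real
axis their norms equal $\|(FC)^{\pm1}\|$, which are bounded and independent of
$r$. The Phragm\'en--Lindel\"of principle, applied in each quadrant, shows that
they are bounded in the half-plane. A bounded analytic function is controlled by
its boundary values, so
\beq
\|N^{\pm1}(z,r)\|\le c\qquad\mbox{for all }r>r_0,\ {\rm Im}\,z>0 .
\label{bound}
\eeq

\subsection{Evolution at large distances}

For real $\omega$, orthonormalize the vectors $FC|\ell\ra$, $FC|m\ra$, $FC|h\ra$
in this order. This gives
\beq
F(\omega)C(\omega)=W^\dagger(\omega)\,T(\omega),
\label{QR}
\eeq
with $W$ unitary and $T$ upper triangular in the mass basis. Both $T$ and
$T^{-1}$ are bounded.

The functions $G_k^\out=\ln|T_{kk}|^2$ have bounded variation, vanish for
$\omega>\Omega$, and are constant for $\omega<-\Omega$. They therefore define
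spectra $g_k^\out$ through Eq.~(\ref{G}). Let $\Theta(z)$ be the mass-diagonal
matrix built from these spectra in the same way as $F$,
\beq
\Theta_k(z)=\exp\left[-i\kappa\int d\omega\,g_k^\out(\omega)\ln(z-\omega)\right].
\eeq
Since $|\Theta_k|=|T_{kk}|$ on the real axis, we may choose the phases in
Eq.~(\ref{QR}) so that $T_{kk}=\Theta_k$.

We now show that $S$ approaches $W$, up to phases of the mass eigenstates. Put
$\Lambda=e^{-i\omega rB}$ and $X=SW^\dagger\Lambda^{-1}$. The matrix $X$ is
unitary and $N=X\Lambda T\Lambda^{-1}$, so
\beq
X=N\,(\Lambda T^{-1}\Lambda^{-1}),\qquad
X^\dagger=(\Lambda T\Lambda^{-1})\,N^{-1}.
\label{X}
\eeq
The off-diagonal entries in the brackets carry the phases
$e^{i\omega r(b_k-b_j)}$ with $b_k>b_j$. These decay in the upper half-plane.
Both $X$ and $X^\dagger$ are thus nearly analytic at large $r$, which forces $X$
to be nearly constant.

To make this precise, we use the measure
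$d\sigma=\Omega\,d\omega/[\pi(\omega^2+\Omega^2)]$ and the product
$(P,Q)=\int d\sigma\,{\rm Tr}\,P^\dagger Q$, with norm $\|\cdot\|_\sigma$. By the
Poisson formula, the $\sigma$-average of a bounded analytic function is its value
at $i\Omega$.

Fix $\eta>0$. Replace each off-diagonal entry of $T^{\pm1}$ by a function within
$\eta$ of it in this norm, whose Fourier transform is smooth and compactly
supported. Such functions are dense. For large $r$, the phases shift all their
Fourier components to positive values. The right-hand sides of Eq.~(\ref{X}) then
become bounded analytic functions $X_1$ and $X_2$. By Eq.~(\ref{bound}),
\beq
\|X-X_1\|_\sigma\le c'\eta,\qquad \|X^\dagger-X_2\|_\sigma\le c'\eta ,
\eeq
with $c'$ independent of $r$ and $\eta$. At each interior point we also have
$X_1-N\Theta^{-1}\to0$ as $r\to\infty$.

The function $V=X_1-X_1(i\Omega)$ vanishes at $i\Omega$. It is therefore
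orthogonal to constants and to $X_2^\dagger$, and
\beq
\|V\|_\sigma^2=(X_1-X_2^\dagger,V)\le2c'\eta\,\|V\|_\sigma .
\eeq
So $X$ lies within $3c'\eta$ of a constant matrix, and hence of its own average
$X_0(r)=\int d\sigma\,X$. Since $\eta$ is arbitrary,
\beq
\|X-X_0(r)\|_\sigma\to0,\qquad N(z,r)\,\Theta^{-1}(z)-X_0(r)\to0
\qquad(r\to\infty).
\label{lim}
\eeq
The second limit holds at every interior $z$. It follows from the Poisson formula
for $X_1-X_0$, because the Poisson measure at $z$ is bounded by a multiple of
$\sigma$.

The first limit gives $X_0^\dagger X_0\to1$. In the second, take $z=iy$. By
Eqs.~(\ref{K}) and (\ref{norm}), the off-diagonal entries of $N\Theta^{-1}$ are
$O(1/y)$, uniformly at large $r$. As $y$ is arbitrary, those of $X_0$ tend to
zero. From $S=X\Lambda W$ we conclude that
\beq
|\la k|S(\omega,r)|\alpha\ra|^2\to|W_{k\alpha}(\omega)|^2\equiv P_{\alpha k}(\omega)
\label{Plim}
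\eeq
in the mean over every bounded interval of $\omega$.

To cover discrete modes as well, we find the limit of the spectra directly.
Equation (\ref{lax}) gives $i\partial_zN=r[B,N]+\Gamma N$, whose diagonal part is
\beq
i\partial_zN_{kk}=(\Gamma N)_{kk}.
\eeq
The analytic functions $N-X_0\Theta$ are uniformly bounded and tend to zero, so
their derivatives tend to zero too. Since $\|\Gamma\|\le v/{\rm Im}\,z$, we obtain
\beq
\int d\omega\,\frac{a_{kk}(\omega,r)}{z-\omega}\;\to\;
\frac{i\,\partial_z\Theta_k}{\Theta_k}
=\kappa\int d\omega\,\frac{g_k^\out(\omega)}{z-\omega}.
\eeq
The real measures $a_{kk}\,d\omega$ have bounded support and bounded total
variation, and such a measure is determined by its Cauchy transform. Hence
$a_{kk}\to\kappa g_k^\out$ weakly. For finitely many modes, this is convergence
of each occupation number.

\subsection{The three-flavor solution}

It remains to read off $W$. Because $T$ is triangular, Eq.~(\ref{QR}) gives
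$W^\dagger|\ell\ra=FC|\ell\ra/T_{\ell\ell}$ and
$\la h|W=T_{hh}\la h|C^{-1}F^{-1}$. Define
\beq
p_{\alpha\ell}=|C_{\alpha\ell}|^2,\quad p_{\alpha h}=|(C^{-1})_{h\alpha}|^2,\quad
Z_\ell=\sum_\alpha p_{\alpha\ell}\,e^{G_\alpha},\quad
Z_h=\sum_\alpha p_{\alpha h}\,e^{-G_\alpha}.
\eeq
The probabilities that an initial $\nu_\alpha$ emerges as $\nu_k$ are then
\beq
\boxed{\;P_{\alpha\ell}=\frac{p_{\alpha\ell}\,e^{G_\alpha(\omega)}}{Z_\ell(\omega)},\qquad
P_{\alpha h}=\frac{p_{\alpha h}\,e^{-G_\alpha(\omega)}}{Z_h(\omega)},\qquad
P_{\alpha m}=1-P_{\alpha\ell}-P_{\alpha h}\;}
\label{main}
\eeq
and the final cumulative spectra are
\beq
G_\ell^\out=\ln Z_\ell,\qquad G_h^\out=-\ln Z_h,\qquad
\sum_kG_k^\out=\sum_\alpha G_\alpha .
\label{main2}
\eeq
The last relation is conservation of the trace. The final occupation of a
discrete mode is given by the jump of $G_k^\out$ at its frequency. Lepton number
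conservation adds the sum rules
\beq
G_k^\out(-\infty)=2\pi\delta_k .
\label{sumrule}
\eeq

Equations (\ref{main}) and (\ref{main2}) are our main result. For $r_0>0$ the
weights $p_{\alpha k}(\omega)$ follow from the linear equation (\ref{C}), which
contains only initial data. For $r_0=0$ they are constants, namely the
probabilities of the one-neutrino problem (\ref{msw}). If moreover the three net
lepton numbers are equal, then $A_0\propto1$ and $p_{\alpha k}=|U_{\alpha k}|^2$.

The case $r_0=0$ is the limit of the others at fixed $\kappa$. To see this, note
that for real $t\ge2r_0\Omega$ the Hermitian generators in Eqs.~(\ref{Phi}) and
(\ref{msw}) differ by $O(r_0/t^2)$. The solutions normalized by Eq.~(\ref{norm})
thus differ by $O(r_0/t)$. Choosing $t=\sqrt{r_0\Omega}$ gives
\beq
C(t/r_0)=r_0^{-iA_0}\,C|_{r_0=0}+O(\sqrt{r_0\Omega}).
\label{cont}
\eeq
By Eq.~(\ref{C}), $C$ changes by the same order between $t/r_0$ and the interval
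$|\omega|\le\Omega$. The phases $r_0^{-iA_0}$ drop out of $p_{\alpha k}$. From now
on we take $r_0=0$.

\subsection{Exact heavy-light factorization}
\label{factor}

Suppose that $g_x=g_y$, as is usually assumed for a SN. Multiples of the identity
drop out of Eq.~(\ref{eom}), so we may measure all spectra relative to $g_x$. We
write
\beq
G=G_e-G_x,\qquad \gamma=G(-\infty),\qquad u_k=|U_{ek}|^2 .
\eeq
Unitarity of $C$ gives $Z_\ell=1+p_{e\ell}(e^G-1)$ and $Z_h=1+p_{eh}(e^{-G}-1)$.
The sum rules (\ref{sumrule}), with $2\pi\delta_k=u_k\gamma$, now fix both
constants:
\beq
p_{e\ell}=\frac{e^{u_\ell\gamma}-1}{e^\gamma-1},\qquad
p_{eh}=\frac{e^{-u_h\gamma}-1}{e^{-\gamma}-1}.
\label{p}
\eeq
For $\gamma=0$ we found $p_{ek}=u_k$ above, which is also the limit of these
expressions.

The result is conveniently written with two maps on cumulative spectra,
\beq
\cM_s[G]=\ln\left[1+\frac{e^{s\gamma}-1}{e^\gamma-1}\,(e^G-1)\right],\qquad
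\cMb_s[G]=-\cM_s[-G],
\label{map}
\eeq
where $\gamma$ always stands for the value of the argument at $-\infty$. Then
\beq
G_\ell^\out=\cM_{u_\ell}[G],\qquad G_h^\out=\cMb_{u_h}[G].
\label{closed}
\eeq

Our derivation applies unchanged to $2\times2$ matrices. In a two-flavor problem
whose lighter state has electron content $s$, that state receives $\cM_s[G]$. The
heavier state receives $G-\cM_s[G]=\cMb_{1-s}[G]$.

The map $\cM_s$ multiplies $e^G-1$ by a constant and sends $\gamma$ to $s\gamma$.
When two maps are composed the constants telescope, so
\beq
\cM_{s'}\circ\cM_s=\cM_{ss'},\qquad \cMb_{s'}\circ\cMb_s=\cMb_{ss'} .
\label{group}
\eeq

We now use the basis of Ref.~\cite{dd}, in which $\nu_3=s_{13}\nu_e+c_{13}\nu_y$.
Consider two successive two-flavor problems. The heavy ($H$) step converts
$(\nu_e,\nu_y)$ into $\nu_3$ and the orthogonal state $\nu_e'$, with the angle
$\theta_{13}$. The light ($L$) step takes the resulting spectrum of $\nu_e'$ and
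converts $(\nu_e',\nu_x)$ into $(\nu_1,\nu_2)$, with the angle $\theta_{12}$.

\begin{itemize}
\item For normal hierarchy, the $H$ step puts $\cMb_{s_{13}^2}[G]$ in $\nu_3$ and
$\cM_{c_{13}^2}[G]$ in $\nu_e'$. By Eq.~(\ref{group}), the $L$ step then puts
$\cM_{c_{12}^2c_{13}^2}[G]$ in $\nu_1$.
\item For inverted hierarchy, the $H$ step puts $\cM_{s_{13}^2}[G]$ in $\nu_3$ and
$\cMb_{c_{13}^2}[G]$ in $\nu_e'$. The $L$ step then puts
$\cMb_{s_{12}^2c_{13}^2}[G]$ in $\nu_2$.
\end{itemize}
Both outcomes agree with Eq.~(\ref{closed}), and the third spectrum is fixed by
the trace. Thus \emph{for $g_x=g_y$ the final spectra factorize exactly}, for all
mixing angles, all $\kappa$ and all nonzero mass splittings. They depend on the
masses only through their ordering.

\subsection{Breakdown of the factorization}

In the sequence above, $\nu_x$ takes no part in the $H$ step and $\nu_3$ takes no
part in the $L$ step. The sequence therefore predicts $P_{x3}=0$. We now test this
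for $g_x\ne g_y$.

Take $U=R_{13}R_{12}$ with both angles in $(0,\pi/2)$, and a small electron lepton
number, $A_0=\xi|e\ra\la e|$. The amplitude of $\nu_x\to\nu_3$ in
Eq.~(\ref{msw}) has the modulus
\begin{align}
\sqrt{p_{x3}}&=\left|\xi\,s_{13}c_{13}s_{12}c_{12}\int_0^\infty\frac{dt}{t}
\left(e^{i(b_3-b_2)t}-e^{i(b_3-b_1)t}\right)\right|+O(\xi^2)\nonumber\\
&=\left|\xi\,s_{13}c_{13}s_{12}c_{12}\,\ln\frac{b_3-b_1}{b_3-b_2}\right|+O(\xi^2).
\end{align}
The remainder is controlled at large $t$ as follows. Once the phases
$e^{-itB}t^{-i\delta}$ are removed, all couplings oscillate, and one integration
by parts makes them absolutely integrable. Hence $p_{x3}>0$ for every
$\epsilon\ne0$ and all sufficiently small $\xi\ne0$.

For inverted hierarchy, Eq.~(\ref{main}) implies
\beq
P_{x3}\ge\frac{p_{x3}}{p_{x3}+e^{\max(G_e,G_y)-G_x}} .
\label{fail}
\eeq
Now add equal numbers of $\nu_x$ and $\bar\nu_x$, with a fixed continuous spectral
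shape. This leaves $A_0$, $p_{x3}$, $G_e$ and $G_y$ unchanged, while $G_x$ grows
without bound in the interior of the added spectrum. The fraction of the added
particles that end in $\nu_3$ or $\bar\nu_3$ then tends to one.

The factorization can thus fail completely for any $\epsilon\ne0$. A small
$p_{x3}$ protects it only while $G_x-\max(G_e,G_y)\lesssim\ln(1/p_{x3})$. That
unequal non-electron fluxes can trigger conversions was noticed in
Ref.~\cite{drt}; Eq.~(\ref{fail}) bounds their final extent from below.

\section{Flavor Conversion Mechanisms in the exact solution}
\label{mechanisms}

We return to $g_x=g_y$. Equations (\ref{main}) and (\ref{p}) may be written as
\beq
P_{e\ell}=Q_{u_\ell},\qquad P_{em}=Q_{1-u_h}-Q_{u_\ell},\qquad P_{eh}=1-Q_{1-u_h},
\eeq
where
\beq
Q_s(\omega)=\frac{1}{1+e^{\gamma_s-G(\omega)}},\qquad
\gamma_s=(1-s)\gamma+\ln\frac{1-e^{-(1-s)\gamma}}{1-e^{-s\gamma}} .
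\label{fermi}
\eeq
For continuous spectra, the emerging spectra are
$f_k^\out=f_x+P_{ek}(f_e-f_x)$.

\subsection{Vacuum, MSW and uncrossed limits}

Three known results serve as checks.
\begin{itemize}
\item For $\kappa\to0$ we get the vacuum value $P_{ek}=u_k$.
\item A test neutrino with $\omega>\Omega$ has
$Q_s=(e^{s\gamma}-1)/(e^\gamma-1)$. This is the level crossing probability for a
$1/r$ matter profile \cite{kuo}.
\item For two flavors and equally populated modes of one sign, $G$ is linear in
the mode index. Since
$\gamma_s=\gamma/2+\ln\{\sinh[(1-s)\gamma/2]/\sinh(s\gamma/2)\}$,
Eq.~(\ref{fermi}) reproduces the many-mode distribution of Ref.~\cite{zabalo},
including its chemical potential.
\end{itemize}

\subsection{Spectral splitting}

Write $G=2\pi\kappa\Delta$, where
\beq
\Delta(\omega)=\int_\omega^\infty d\omega'\,(g_e-g_x),\qquad
\Delta_0=\Delta(-\infty).
\eeq
We assume a positive electron lepton number, $\Delta_0>0$, and $0<u_k<1$. In the
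adiabatic limit $\kappa\to\infty$ we have $\gamma_s-(1-s)\gamma\to0$, and
Eq.~(\ref{fermi}) becomes a step function:
\beq
\nu_e\to\begin{cases}
\nu_\ell & \mbox{where }\ \Delta(\omega)>(1-u_\ell)\Delta_0,\\
\nu_m & \mbox{where }\ u_h\Delta_0<\Delta(\omega)<(1-u_\ell)\Delta_0,\\
\nu_h & \mbox{where }\ \Delta(\omega)<u_h\Delta_0 .
\end{cases}
\label{rule}
\eeq
The splits are therefore the intersections of the curve $\Delta(\omega)$ with two
horizontal lines. We note the following consequences.

\begin{itemize}
\item A monotonic $\Delta$ gives two splits, at the positions required by lepton
number conservation \cite{threeflavor}. Equation (\ref{rule}) continues to apply
when there are more splits than conservation laws.
\item The interval between two splits on the same line carries no net lepton
number, because $\Delta$ is equal at its ends.
\item Such an interval contains an extremum of $\Delta$, which is a spectral
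crossing. Swaps thus surround crossings, as observed in Ref.~\cite{ddrs}. A
crossing generates a swap only if its extremum passes the relevant line.
\item At finite $\kappa$, a split is centered at $G(\omega_s)=\gamma_s$.
Linearizing $G$ there gives a Fermi function of width
\beq
w=\frac{1}{2\pi\,|g_e(\omega_s)-g_x(\omega_s)|}\;\frac{d}{dr}\frac1\mu .
\eeq
Splits are broad where the flavor spectra nearly coincide.
\end{itemize}

\section{Collective effects on supernova spectra}
\label{sn}

Let $n(E)$ be the excess of $\nu_e$ over $\nu_x$ at energies below $E$, and let
$\bar n(E)$ be the same quantity for antineutrinos. Then $\Delta=n(E)$ for
neutrinos and $\Delta=\Delta_0+\bar n(E)$ for antineutrinos. The probabilities are
continuous in $\Delta$, so the cutoff $\Omega$ can be removed from them.
Table~\ref{tab} summarizes the adiabatic result.

\begin{table}[ht]
\begin{tabular}{c@{\qquad}c@{\qquad}c}
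\hline
Final state & Normal hierarchy & Inverted hierarchy\\
\hline
$1$ & $\Delta>(1-c_{12}^2c_{13}^2)\Delta_0$ & remaining energies\\
$2$ & remaining energies & $\Delta<s_{12}^2c_{13}^2\Delta_0$\\
$3$ & $\Delta<s_{13}^2\Delta_0$ & $\Delta>c_{13}^2\Delta_0$\\
\hline
\end{tabular}
\caption{Mass eigenstate reached by an initial $\nu_e$ or $\bar\nu_e$, for
$r_0=0$ and $\kappa\to\infty$.}
\label{tab}
\end{table}

\subsection{The low-energy antineutrino split}

Simulations for inverted hierarchy show an additional split at low antineutrino
energy \cite{fogli,dd}. By Eq.~(\ref{fermi}), the probability of
$\bar\nu_e\to\bar\nu_3$ equals $1/2$ at an energy $\bar E$ given by
\beq
2\pi\kappa\,\bar n(\bar E)=\ln\frac{1-e^{-\gamma c_{13}^2}}{e^{\gamma s_{13}^2}-1}
\simeq\ln\frac{1}{\gamma s_{13}^2}.
\eeq
The last form holds for $\gamma s_{13}^2\ll1\ll\gamma$. Suppose that $\bar\nu_e$
dominate at low energies. The split then moves up logarithmically as the mixing
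angle decreases, which is the trend reported in Ref.~\cite{ddrs}. For
$\gamma\gg1$ it disappears once $\gamma s_{13}^2$ exceeds about $\ln2$. In this
model it is therefore a nonadiabatic effect, as was suspected in Ref.~\cite{dd}.

\subsection{Comparison with published simulations}

We evaluate Table~\ref{tab} for small effective angles and spectra proportional to
$E^3e^{-4E/\la E\ra}$.

\begin{itemize}
\item The model of Ref.~\cite{dd} has $\nu_e:\bar\nu_e:\nu_x$ fluxes $6:4:3$ and
mean energies $10$, $15$, $20$ MeV. Here $\Delta\ge0$ everywhere, so there is no
swap for normal hierarchy. For inverted hierarchy, all antineutrinos and the
neutrinos above about $7.7$ MeV are swapped. This is the pattern found there.
\item The cooling model of Refs.~\cite{ddrs,dmtt} has fluxes $0.85:0.75:1$ and mean
energies $12$, $15$, $18$ MeV. For inverted hierarchy, the condition
$\Delta>\Delta_0$ gives atmospheric swaps at about $7$--$21$ MeV for neutrinos and
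below $15$ MeV for antineutrinos. Reference~\cite{dmtt}, using a $1/r^4$ profile,
reports $5$--$23$ MeV and $3$--$17$ MeV.
\item In the same model, $\Delta<0$ above about $26$ MeV for neutrinos and $23$ MeV
for antineutrinos. This region is swapped by the $H$ step for normal hierarchy and
by the $L$ step for inverted hierarchy. Reference~\cite{dmtt} finds the same
assignment, with edges near $23$ and $17$ MeV.
\end{itemize}
The number of swaps and the states involved agree, while the edges differ by a few
MeV.

Exact agreement should not be expected. The independence of $\epsilon$ relies on
the $1/r$ profile, and for $1/r^4$ the solar step is less adiabatic
\cite{friedland,dmtt}. Also, Eq.~(\ref{rule}) takes $r_0\to0$ before
$\kappa\to\infty$, and the constant in Eq.~(\ref{cont}) can grow exponentially with
$\kappa$. A finite initial density may therefore move the edges of multiple swaps.
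Equation (\ref{main}) with $r_0>0$ contains this effect, but we have not derived
its adiabatic limit. Finally, a real SN supports inhomogeneous and multi-angle
instabilities \cite{fiorillo,mukherjee} that are absent from Eq.~(\ref{eom}).

\section{Conclusions}
\label{concl}

We have obtained the final state of a self-interacting three-flavor neutrino gas
whose potential falls as $1/r$. The solution, Eq.~(\ref{main}), includes the whole
passage through synchronized oscillations, bipolar oscillations and spectral
splitting. It requires no expansion in the mixing angles, the mass ratio or the
rate of dilution.

For infinite initial density, the solution settles the status of the heavy-light
factorization in this model. With equal non-electron spectra, the factorization of
the final spectra is exact and needs no hierarchy of frequencies. With unequal
spectra, no hierarchy is strong enough to guarantee it. In the first case we also
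have closed forms for every split, and in the adiabatic limit the splits are the
level crossings of a single cumulative spectrum.

These formulas give exact benchmarks for three-flavor codes, with continuous
spectra or with any number of discrete modes. Steeper profiles and an explicit
matter potential remain open problems.

\end{document}
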